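\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\law}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathrm{I}}
\newcommand{\bigo}{\mathrm{O}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{\bf\large A SHORT PROOF OF THE NORMAL APPROXIMATION\\
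OF CENTRED SUBGRAPH COUNTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the multivariate normal approximation
theorem of Kaur and R\"ollin for centred subgraph counts in graphon models.
The proof deletes one vertex, conditions on the rest of the graph, and uses a
single counting argument about four subgraphs through that vertex. It gives
the rate $n^{-1/2}$ for test functions with three derivatives, whatever the
size of the subgraphs, and it improves the rate in the convex set distance to
$n^{-1/4}$. We make explicit two assumptions that are implicit in the original
statement, and show that neither can be dropped.
\end{abstract}

\section{Introduction}

In the theory of dense graphs initiated by \citet{LS2006}, a graph is
described through its subgraph densities, and the basic random model is
obtained by sampling from a graphon. These densities fluctuate on several
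scales at once. \citet{JN1991} separated the scales by an orthogonal
decomposition indexed by graphs, and showed that the components belonging to
connected graphs are asymptotically Gaussian; see also \citet{Janson1994}.

\citet[Theorem~3.1]{KR2021} proved a quantitative multivariate theorem for
such components, the \emph{centred subgraph counts}. They allow weights, and
vertex labels that are independent but not identically distributed. If $p$ is
an odd integer and all subgraphs have at most $p$ vertices, their bound is of
order $n^{-1/2}$ for test functions with $p+2$ bounded derivatives, and of
order $n^{-1/(2(p+2))}$ for convex sets. Their proof uses a Stein coupling
that removes all terms overlapping a given copy of a subgraph in two or more
vertices. It requires a Taylor expansion whose order grows with $p$, and three
separate estimates on mixed moments, which involve up to $2p+2$ factors.

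We know of no other proof of the theorem in this generality, but there are
several related results. \citet{Zhang2021} used exchangeable pairs to obtain
the Kolmogorov rate $n^{-1/2}$ for one generalised $U$-statistic with symmetric
kernel, identically distributed labels and connected principal support
graphs. \citet{LP2025} studied generalised $U$-statistics by means of
cumulants. Another route to Gaussian limits is the fourth moment theorem of
\citet{deJong1990}, in the quantitative multivariate form of \citet{DP2017};
\citet{LeMinh2026} follows it for row-column exchangeable arrays.

Our contribution is a direct proof in which neither the order of the expansion
nor the number of factors depends on the subgraphs. We remove all terms that
contain a given \emph{vertex}, and show that the conditional covariance of the
removed part, given the rest of the graph, is concentrated for each vertex
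separately. Contributions of different vertices never have to be compared.
Apart from elementary calculus and probability, we use only the classical
bound on the Gaussian measure of a convex shell, and this only for the convex
set distance.

The individual tools are not new. Removing a part of a sum is the approach to
Stein's method of \citet{BKR1989}, and our construction is a Stein coupling in
the sense of \citet{CR2010}. The identity
$\sum_v S^v_i=k_iW_i$ below is the analogue of the linear regression property
for degenerate $U$-statistics used by \citet{DP2017}. Conditional second
moments of increments are familiar from martingale limit theory and from the
Lindeberg argument of \citet{Chatterjee2006}. The Gaussian interpolation and
the smoothing go back to \citet{Barbour1990} and \citet{Gotze1991}. Our
counting lemma is a rooted, conditional variant of the double covering
argument of \citet[Lemma~5]{JN1991}, on which \citet{KR2021} and
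\citet{LeMinh2026} also build.

\subsection{Deleting a vertex --- an example}

Let $\hat Y_{vw}$ be the indicator of the edge $\{v,w\}$, centred
conditionally on the vertex labels $U_1,\dots,U_n$. The part of the centred
edge count $\binom n2^{-1/2}\sum_{v<w}\hat Y_{vw}$ that involves vertex $v$ is
$S^v=\binom n2^{-1/2}\sum_{w\neq v}\hat Y_{vw}$. Its square is of order
$n^{-1}$ and is not concentrated. However, if $\cF_v$ contains all the
information about the graph without $v$, then
\[
  \IE\{(S^v)^2\mid\cF_v\}
  =\tbinom n2^{-1}\sum_{w\neq v}\IE\{\hat Y_{vw}^2\mid U_w\}.
\]
This is a sum of independent terms and has standard deviation
$\bigo(n^{-3/2})$. Adding these errors over the $n$ vertices by the triangle
inequality gives $\bigo(n^{-1/2})$. Lemma~\ref{lem} shows that the same orders
hold for all connected graphs.

\section{Main result}

Let $\kappa:[0,1]^2\to[0,1]$ be a graphon, that is, a symmetric measurable
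function. Let $U=(U_v)_{v\in[n]}$ be independent random variables in $[0,1]$
with arbitrary distributions. Given $U$, let the edge variables
$(Y_{vw})_{1\leq v<w\leq n}$ be independent, where $Y_{vw}$ has conditional
mean $\kappa(U_v,U_w)$, and where its conditional distribution depends on $U$
only through $(U_v,U_w)$. All these distributions may vary with $v$, $w$
and~$n$.

For $1\leq i\leq d$, let $F_i$ be a connected graph on $[k_i]$, where
$k_i\geq1$, and let $\phi_i$ and $\psi_i$ be real measurable functions on
$[0,1]^{k_i}$. Let $\cI^n_k$ be the set of strictly increasing $k$-tuples in
$[n]$, which we also regard as sets. For $a\in\cI^n_{k_i}$, let $F_i(a)$ be
the image of $F_i$ under $l\mapsto a_l$, write
$U_a=(U_{a_1},\dots,U_{a_{k_i}})$, and put
\[
  X_{i,a}=\tbinom{n}{k_i}^{-1/2}\phi_i(a/n)\times
  \begin{cases}
    \psi_i(U_a)-\IE\psi_i(U_a) & \text{if $k_i=1$,}\\[1ex]
    \displaystyle\psi_i(U_a)\prod_{\{v,w\}\in E(F_i(a))}
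      \bigl(Y_{vw}-\kappa(U_v,U_w)\bigr) & \text{if $k_i\geq2$.}
  \end{cases}
\]
The vector of centred subgraph counts is
\begin{equation}\label{W}
  W=(W_1,\dots,W_d),\qquad W_i=\sum_{a\in\cI^n_{k_i}}X_{i,a}.
\end{equation}
Its covariance matrix $\Sigma=(\sigma_{ij})$ is given by
\begin{equation}\label{Sigma}
  \sigma_{ij}=
  \begin{cases}
    \sum_{a\in\cI^n_{k_i}}\IE\{X_{i,a}X_{j,a}\}
      & \text{if $F_i=F_j$ as labelled graphs,}\\
    0 & \text{otherwise;}
  \end{cases}
\end{equation}
see Section~\ref{sec-del}. We assume that $n\geq\max_ik_i$, and that all
$|Y_{vw}|$, $|\phi_i|$ and $|\psi_i|$ are at most $M$. Throughout, $C$ denotes
constants that depend only on $d$, $\max_ik_i$ and $M$.

We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of
a matrix. For a twice continuously differentiable function $h$, let
\[
  \|h\|=\sup_x|\nabla^2h(x)|
   +\sup_{x\neq y}\frac{|\nabla^2h(x)-\nabla^2h(y)|}{|x-y|}.
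\]
Finally, let $d_c(\law(W),\law(Z))$ be the supremum of
$|\IP[W\in K]-\IP[Z\in K]|$ over all convex Borel sets $K\subset\IR^d$.

\begin{theorem}\label{thm1}
Let $W$ be as in \eqref{W}, and let $Z\sim\mathrm N(0,\Sigma)$. For every
$h:\IR^d\to\IR$ with $\|h\|<\infty$,
\begin{equation}\label{smooth}
  |\IE h(W)-\IE h(Z)|\leq\frac{C\|h\|}{n^{1/2}}.
\end{equation}
Moreover, if $\Sigma\neq0$ and $\lambda$ is its smallest non-zero eigenvalue,
then
\begin{equation}\label{convex}
  d_c\bigl(\law(W),\law(Z)\bigr)\leq\frac{C}{\lambda^{3/4}\,n^{1/4}}.
\end{equation}
\end{theorem}

\begin{remark}
Both bounds of \citet[Theorem~3.1]{KR2021} follow. Since $p+2\geq3$, their
test functions satisfy
$\|h\|\leq C\max_{2\leq|\alpha|\leq3}\sup_x|\partial^\alpha h(x)|$, so
\eqref{smooth} contains their first bound. Since $1/(2(p+2))\leq1/6$,
inequality \eqref{convex} improves their second bound for every $p$, provided
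that $\lambda$ stays away from zero. This holds if $\Sigma$ does not depend on
$n$, singular or not, and also if $\Sigma$ has a positive definite limit. If
$\Sigma=0$, then $W=Z=0$. We do not claim that the exponent $1/4$ is optimal.
\end{remark}

\begin{remark}
Two of our assumptions are not written in the statement of \citet{KR2021}.
Their proof uses both, and the statement is false without them.

The first is that the conditional distribution of $Y_{vw}$, and not only its
mean, depends on $(U_v,U_w)$ alone. This is automatic for $0$-$1$-valued
edges. They use it when they treat statistics on disjoint vertex sets as
independent. To see that it cannot be dropped, take $\kappa\equiv1/2$, uniform
labels, and $Y_{vw}=\frac12+\frac12\I[U_1\leq\frac12]\eta_{vw}$ with
independent symmetric signs $\eta_{vw}$. The centred edge count then converges
to an equal mixture of $\mathrm N(0,1/4)$ and the point mass at zero.

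The second concerns only the convex set distance, where the constant has to
depend on a lower bound for $\lambda$. They use this when they apply a
smoothing inequality for the standard Gaussian distribution. For a
counterexample, take $d=k_1=1$, $\phi_1\equiv1$ and $\psi_1(u)=u$, let $U_1$
be uniform on $\{0,1\}$, and let the other labels be constant. Then $W$ takes
two values while $Z$ has a density, so the distance is at least $1/2$ for
all~$n$.
\end{remark}

\section{Abstract approximation theorem}

For vectors $S^1,\dots,S^n$, the upper index is a label and the lower index
in $S^v_i$ is a coordinate.

\begin{theorem}\label{thm2}
Let $W,S^1,\dots,S^n$ be bounded random vectors in $\IR^d$, let
$\cF_1,\dots,\cF_n$ be $\sigma$-algebras, and write
$\IE_v=\IE\{\,\cdot\mid\cF_v\}$. Assume that, for some numbers $k_i\geq1$ and
all $v$ and $i$,
\begin{equation}\label{coupling}
  \IE_vS^v=0,\qquad
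  W^v:=W-S^v\text{ is $\cF_v$-measurable},\qquad
  \sum_{v=1}^nS^v_i=k_iW_i.
\end{equation}
Let $Z$ be centred Gaussian with the same covariance matrix
$(\sigma_{ij})$ as $W$, and let $h_s(x)=\IE h(x+\sqrt s\,Z)$, where
$\|h\|<\infty$. Then
\begin{equation}\label{master}
  |\IE h(W)-\IE h(Z)|\leq\delta\int_0^1\|h_s\|\,ds,
\end{equation}
where
\[
  \delta=\sum_{v=1}^n\biggl(d\,\IE|S^v|^3
    +\sum_{i,j=1}^d\sqrt{\Var\IE_v\{S^v_iS^v_j\}}\biggr).
\]
\end{theorem}

\begin{proof}
Put $\sigma^v_{ij}=\IE\{S^v_iS^v_j\}$. By \eqref{coupling}, $W$ is centred and
$S^v$ is orthogonal to every function of $W^v$. In particular,
$k_i\sigma_{ij}=\sum_v\IE\{S^v_iW_j\}=\sum_v\sigma^v_{ij}$. Hence, for any $f$
with $\|f\|<\infty$,
\[
  \Delta(f):=\IE\Bigl\{\sum_iW_i\partial_if(W)
     -\sum_{i,j}\sigma_{ij}\partial_{ij}f(W)\Bigr\}
  =\sum_{i,v}\frac{r_1(i,v)+r_2(i,v)+r_3(i,v)}{k_i},
\]
where
\begin{align*}
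  r_1(i,v)&=\IE\Bigl\{S^v_i\Bigl(\partial_if(W)-\partial_if(W^v)
        -\sum_jS^v_j\,\partial_{ij}f(W^v)\Bigr)\Bigr\},\\
  r_2(i,v)&=\sum_j\IE\bigl\{(S^v_iS^v_j-\sigma^v_{ij})\,
        \partial_{ij}f(W^v)\bigr\},\\
  r_3(i,v)&=\sum_j\sigma^v_{ij}\,
        \IE\bigl\{\partial_{ij}f(W^v)-\partial_{ij}f(W)\bigr\}.
\end{align*}
As the Hessian of $f$ is Lipschitz,
\[
  |r_1(i,v)|\leq\tfrac12\|f\|\,\IE|S^v|^3,\qquad
  |r_3(i,v)|\leq\|f\|\,\IE|S^v|^2\,\IE|S^v|\leq\|f\|\,\IE|S^v|^3.
\]
In $r_2$ we may replace $S^v_iS^v_j$ by $\IE_v\{S^v_iS^v_j\}$, because $W^v$
is $\cF_v$-measurable. Thus
$|r_2(i,v)|\leq\|f\|\sum_j(\Var\IE_v\{S^v_iS^v_j\})^{1/2}$, and altogether
$|\Delta(f)|\leq2\delta\|f\|$.

Now take $Z$ independent of $W$, and let $f_t(x)=h_{1-t}(\sqrt t\,x)$, so that
$\|f_t\|\leq t\|h_{1-t}\|$ for $0<t<1$. With $R_t=\sqrt t\,W+\sqrt{1-t}\,Z$,
\[
  \frac{d}{dt}\IE h(R_t)
  =\frac{\IE\{W\cdot\nabla h(R_t)\}}{2\sqrt t}
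   -\frac{\IE\{Z\cdot\nabla h(R_t)\}}{2\sqrt{1-t}}
  =\frac{\Delta(f_t)}{2t}.
\]
Here we used Gaussian integration by parts,
$\IE\{Z_ig(Z)\}=\sum_j\sigma_{ij}\IE\partial_jg(Z)$, which also holds for
singular covariance matrices. Differentiation under the expectation is
justified because $\nabla h$ grows at most linearly. The derivative is at most
$\delta\|h_{1-t}\|$ in absolute value, and integrating over $t$ gives
\eqref{master}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

\subsection{Vertex deletion}\label{sec-del}

By the conditional quantile transformation, we may assume that for each pair
$e=\{v,w\}$ the variable $Y_{vw}$ is a function of $U_v$, $U_w$ and $V_e$,
where the $V_e$ are uniform on $[0,1]$ and independent of each other and
of~$U$. The summands then have the following properties.
\begin{enumerate}
\item[(a)] $X_{i,a}$ depends only on the variables $U_v$ and $V_e$ attached to
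the vertices and edges of $F_i(a)$, and $|X_{i,a}|\leq Cn^{-k_i/2}$.
\item[(b)] If $e$ is an edge of $F_i(a)$, then integrating $X_{i,a}$ over
$V_e$ alone gives zero.
\end{enumerate}
If $F_i(a)\neq F_j(b)$, then either some edge lies in only one of these two
connected graphs, or they are two different single vertices. In both cases
$X_{i,a}$ and $X_{j,b}$ are uncorrelated, which proves \eqref{Sigma}.

Let $\cF_v$ be generated by the $U_w$ with $w\neq v$ and the $V_e$ with
$v\notin e$. Thus $\IE_v$ integrates over $U_v$ and all $V_e$ with $v\in e$.
Define
\[
  S^v_i=\sum_{a\in\cI^n_{k_i}:\,v\in a}X_{i,a}.
\]
If $v\in a$, then $\IE_vX_{i,a}=0$. For $k_i=1$ this is the explicit centring,
and for $k_i\geq2$ it follows from (b), since $F_i(a)$ has an edge at $v$. By
(a), $W-S^v$ is $\cF_v$-measurable. Each $X_{i,a}$ occurs in exactly $k_i$ of
the sums $S^1_i,\dots,S^n_i$. Hence \eqref{coupling} holds.

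\subsection{An estimate on mixed moments}

\begin{lemma}\label{lem}
For all $v$, $i$ and $j$,
\[
  \IE\{(S^v_iS^v_j)^2\}\leq Cn^{-2},\qquad
  \Var\IE_v\{S^v_iS^v_j\}\leq Cn^{-3}.
\]
\end{lemma}

\begin{proof}
Expanding the sums, the two quantities equal
\begin{equation}\label{sums}
  \sum\IE\{X_1X_2X_3X_4\}\qquad\text{and}\qquad
  \sum\Cov\bigl(\IE_v\{X_1X_2\},\IE_v\{X_3X_4\}\bigr),
\end{equation}
where $X_1,X_3$ run over the summands of $S^v_i$ and $X_2,X_4$ over those of
$S^v_j$. Let $H_1,\dots,H_4$ be the corresponding graphs; they are connected
and contain $v$. Put $m=k_i+k_j$. Counted with multiplicity, the four graphs
have $2m-4$ vertices other than $v$; let $q$ be the number of distinct ones.
Each term in \eqref{sums} is at most $Cn^{-m}$ in absolute value, and at most
$Cn^q$ quadruples have a given value of $q$. It therefore suffices to show
that $q\leq m-2$ for the non-zero terms of the first sum, and $q\leq m-3$ for
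those of the second.

\smallskip
\noindent\emph{Every vertex is covered twice.}
A term of either sum has the form $\IE\{X_1X_2R\}$, with $R=X_3X_4$ or
$R=\IE_v\{X_3X_4\}-\IE\{X_3X_4\}$, and $R$ depends only on variables attached
to $H_3\cup H_4$. By (b), the term vanishes if some edge of $H_1$ lies in none
of the other three graphs. By symmetry, in a non-zero term every edge lies in
at least two of the graphs. So does every vertex other than $v$, since by
connectedness it is the endpoint of an edge. Hence $2q\leq2m-4$.

\smallskip
\noindent\emph{In the second sum, some vertex other than $v$ is covered three
times.}
If the covariance is non-zero, then $H_1\cup H_2$ and $H_3\cup H_4$ share a
vertex other than $v$, since otherwise the two conditional expectations are
independent. By symmetry, assume that this vertex lies in $H_1$, and follow a
path in $H_1$ from $v$ to it. Let $w$ be the first vertex after $v$ on this
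path that lies in $H_3\cup H_4$, let $u$ be its predecessor, and let
$e=\{u,w\}$. We claim that $e$ is an edge of $H_2$. If $u=v$, this holds
because otherwise $\IE_v\{X_1X_2\}=0$ by (b). If $u\neq v$, then $u$ is not in
$H_3\cup H_4$, so the second graph that covers $e$ must be $H_2$. Thus $w$
lies in $H_1$, in $H_2$, and in $H_3$ or $H_4$. Hence $2q+1\leq2m-4$, that is,
$q\leq m-3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

\begin{proof}
By Lemma~\ref{lem}, $\IE|S^v|^3\leq(\IE|S^v|^4)^{3/4}\leq Cn^{-3/2}$, and so
Theorem~\ref{thm2} applies with $\delta\leq Cn^{-1/2}$. Since
$\|h_s\|\leq\|h\|$, this proves \eqref{smooth}.

For \eqref{convex}, we may assume that $\eps:=(n\lambda^3)^{-1/4}\leq1$. Let
$L$ be the range of $\Sigma$ and $r$ its dimension. Diagonalising $\Sigma$
gives an $r\times d$ matrix $B$ that is injective on $L$, has
$|B|=\lambda^{-1/2}$, and makes $N=BZ$ standard Gaussian in $\IR^r$. Both $W$
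and $Z$ lie in $L$ almost surely. Replacing a convex set $K$ by
$A=B(K\cap L)$, it therefore suffices to bound $|\IP[BW\in A]-\IP[N\in A]|$
for convex $A\subset\IR^r$.

For $\eta>0$, let $A^\eta$ be the set of points at distance at most $\eta$
from $A$, and let $A^{-\eta}$ be the set of centres of closed balls of radius
$\eta$ contained in $A$. There is a constant $c_r$, depending only on $r$,
such that
\begin{equation}\label{shell}
  \IP[N\in A^\eta\setminus A^{-\eta}]\leq c_r\eta
  \qquad\text{for all convex $A$ and all $\eta>0$;}
\end{equation}
see \citet[Section~3]{BR1976} or \citet{Ball1993}. Fix a smooth probability
density $\rho$ supported in the unit ball of $\IR^r$, put
$\rho_\eps(y)=\eps^{-r}\rho(y/\eps)$, and let
$g^\pm=\I_{A^{\pm\eps}}*\rho_\eps$. Then
\begin{equation}\label{sandwich}
  \I_{A^{-2\eps}}\leq g^-\leq\I_A\leq g^+\leq\I_{A^{2\eps}}.
\end{equation}
Let $g$ be either of $g^\pm$, and take $h(x)=g(Bx)$. Then
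$h_s(x)=(g*\gamma_s)(Bx)$, where $\gamma_s$ is the density of $\sqrt s\,N$.
The function $g*\gamma_s$ is an indicator convolved with both $\rho_\eps$ and
$\gamma_s$, and its derivatives can be placed on either density. Hence
$\|g*\gamma_s\|\leq C\min\{\eps^{-3},s^{-3/2}\}$ for $0<s\leq1$. Composition
with $B$ costs a factor of at most $\max\{|B|^2,|B|^3\}\leq C\lambda^{-3/2}$,
since $\lambda\leq C$ by \eqref{Sigma} and (a). Now \eqref{master} gives
\[
  |\IE g(BW)-\IE g(N)|
  \leq\frac{C}{n^{1/2}\lambda^{3/2}}\int_0^1\min\{\eps^{-3},s^{-3/2}\}\,ds
  \leq\frac{3C}{n^{1/2}\lambda^{3/2}\,\eps}=3C\eps.
\]
Together with \eqref{sandwich} and \eqref{shell}, this yields
$|\IP[BW\in A]-\IP[N\in A]|\leq(3C+2c_r)\eps$, which proves \eqref{convex}.
\end{proof}

\end{document}
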